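\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\sloppy

\title{From unary nondeterministic automata to regular expressions:
size $n^{6/5-o(1)}$ is necessary and size $n^{4/3+o(1)}$ is sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that nondeterministic finite automata (NFA) over a one-symbol alphabet
do not have equivalent regular expressions of linear, or even nearly linear size:
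for an explicit family of $n$-state unary NFA,
every expression must contain $\Omega(n^{6/5}/(\log n)^{2/5})$ occurrences of the symbol
(the previous lower bound is linear).
In the other direction, $O(n^{4/3}(\log n)^5)$ occurrences
are enough for every $n$-state unary NFA
(the previous upper bound is $O(n^2/(\log n)^2)$).
The exponent of this transformation is therefore strictly between $1$ and $2$.
\end{abstract}

\section{Introduction}

The cost of converting a finite automaton to a regular expression
is one of the oldest subjects in descriptional complexity.
An automaton is measured by its number of states,
and an expression is usually measured by its \emph{alphabetic width},
the number of occurrences of input symbols in it.
For expressions without redundant parts,
the other common measures differ from this one by at most a constant factor,
see Ellul, Krawetz, Shallit and Wang~\cite{EKSW}.
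The word \emph{size} refers to the alphabetic width throughout.

Over two or more symbols, the cost of the conversion is $2^{\Theta(n)}$
for every fixed alphabet.
Over a one-symbol alphabet it is polynomial, and the problem is to find out how large it is:
what size must be allowed for a regular expression,
if it is to define the language of an arbitrary unary NFA with $n$ states?

The first answer came from the normal form of Chrobak~\cite{Chrobak}
(see also To~\cite{To}),
in which a unary NFA consists of a tail of length $O(n^2)$,
followed by disjoint cycles of total length at most $n$.
Using this form, Martinez~\cite{Martinez} constructed expressions of size $O(n^2)$.
In 2011, Gawrychowski~\cite{Gawrychowski} reduced the size to $O(n^2/(\log n)^2)$,
and this is still quoted as the best bound
by Martynova and Okhotin~\cite{MartynovaOkhotin}.
As for lower bounds, nothing appears to be known
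beyond the trivial bound $n-1$, given by the language $\{a^{n-1}\}$.

Thus it has remained open whether linear size is always sufficient,
and also whether nearly quadratic size is ever necessary.
This paper answers both questions in the negative.
It will be proved that size $O(n^{4/3}(\log n)^5)$ is sufficient,
and that size $\Omega(n^{6/5}/(\log n)^{2/5})$ is necessary in the worst case.
These bounds do not match, and the exact exponent is not determined here.

For larger alphabets, much more has been known,
see the survey by Gruber and Holzer~\cite{GruberHolzerSurvey}.
The construction of McNaughton and Yamada~\cite{McNaughtonYamada}
gives an exponential upper bound.
Ehrenfeucht and Zeiger~\cite{EhrenfeuchtZeiger} proved an exponential lower bound
over a growing alphabet,
and Gruber and Holzer~\cite{GruberHolzer} did so over two symbols,
by relating the size of an expression to the star height of its language.
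Cseresnyes and Seiwert~\cite{CseresnyesSeiwert} derived lower bounds for finite languages
from the complexity of monotone arithmetic formulas.
Neither star height nor finite languages can give a superlinear bound in the unary case:
every unary regular language has star height at most one,
and every finite language accepted by an $n$-state unary NFA
has an expression of size less than $n$.

The plan of this paper has parallels in the work of
Martynova and Okhotin~\cite{MartynovaOkhotin}
on another transformation, from regular expressions to deterministic automata.
They classify computations by the way they enter a unary part of an automaton,
and treat each class by a variant of Chrobak's construction,
in which one collection of cycles serves for all target states.
The product of the number of classes and the cost of one class
is then balanced against a direct estimate.
Here the automaton is unary from the outset,
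and a computation is classified by at most two states that it visits.
Each class gets its own tail, all classes use the same cycles,
and the more classes there are, the shorter the tails can be.
The witness automata, like theirs, are assembled from many cycles
with lengths made of different primes,
although a different argument is needed for a lower bound on regular expressions.

The sets that describe a single class of computations
are defined in Section~\ref{section_blocks}.
In Section~\ref{section_upper_bound},
the language of an arbitrary unary NFA is covered by such sets,
which gives the upper bound.
The witness languages are presented and analyzed in Section~\ref{section_lower_bound}.
Apart from the prime number theorem, the proofs rely on no earlier results.

\section{Regular expressions and finite automata}

A string $a^x$ is identified with its length,
so that a unary language is a subset of $\N=\{0,1,2,\ldots\}$.
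Concatenation becomes the sum $X+Y=\set{x+y}{x \in X,\ y \in Y}$.
The Kleene star of $X$ becomes the set $\gen{X}$
of all finite sums of elements of $X$, including the empty sum $0$.
The notation $y+X$ and $gX$ stands for a shift of $X$ by $y$
and for its elementwise product with $g$.

\begin{definition}
Unary regular expressions are built from the constants $\emptyset$, $\epsilon$ and $a$
by disjunction, concatenation and star.
They define the following sets:
\begin{align*}
	L(\emptyset)&=\emptyset, & L(\epsilon)&=\{0\}, & L(a)&=\{1\}, \\
	L(\beta \,|\, \gamma)&=L(\beta) \cup L(\gamma), &
	L(\beta\gamma)&=L(\beta)+L(\gamma), &
	L(\beta^*)&=\gen{L(\beta)}.
\end{align*}
The size $|\alpha|$ of an expression $\alpha$ is the number of occurrences of $a$ in it.
\end{definition}

\begin{definition}
A unary NFA is a finite directed graph, with loops allowed,
whose vertices are called states,
together with a set of initial states and a set of accepting states.
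A walk is \emph{accepting} if it leads from an initial state to an accepting state.
The language of the automaton is the set of lengths of all accepting walks.
\end{definition}

Requiring a unique initial state would cost one extra state,
which does not affect the results.
A \emph{cycle} always means a simple cycle, so its length is between $1$ and $n$.
A walk \emph{meets} a cycle if they have a common state.
In that case, any number of turns around the cycle can be inserted into the walk.

\section{An intermediate model}\label{section_blocks}

The language of an automaton will be represented as a union of sets of a special form.
Each of them is a language in the Chrobak normal form, with a tail of a prescribed length,
concatenated with the star of one finite set.

\begin{definition}
Let $n \geqslant 1$ be fixed, and let $w \in \N$.
A \emph{block with tail $w$} is a set
\begin{equation*}
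	\gen{B}+\bigcup_j (A_j+p_j\N),
\end{equation*}
where $B \subseteq \{1,\ldots,n\}$,
the numbers $p_j$ are positive integers with $\sum_j p_j \leqslant n$,
and $A_j \subseteq \{0,\ldots,w\}$ for all $j$.
\end{definition}

Although there may be many sets $A_j$,
the length of the tail need not be paid separately for each of them.

\begin{lemma}\label{block_lemma}
Every subset of $\{0,\ldots,w\}$ is defined by an expression of size at most $w$.
Every block with tail $w$ is defined by an expression of size at most $2w+3n$.
\end{lemma}
\begin{proof}
The first statement follows by induction on $w$,
because a subset $X$ of $\{0,\ldots,w\}$ equals $(X \cap \{0\}) \cup (1+X')$
for some $X' \subseteq \{0,\ldots,w-1\}$.

For the second statement, let $Y=\bigcup_j (A_j+p_j\N)$.
Let $A'_j$ be the set of all $t \in \{0,\ldots,p_j-1\}$
for which $w+t$ is congruent modulo $p_j$ to an element of $A_j$.
Since no element of $A_j$ exceeds $w$,
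\begin{equation*}
	Y=\big(Y \cap \{0,\ldots,w\}\big) \cup \Big(w+\bigcup_j (A'_j+p_j\N)\Big).
\end{equation*}
This gives an expression for $Y$ of size at most $w+w+\sum_j 2p_j \leqslant 2w+2n$.
The set $\gen{B}$ adds at most $n$.
\end{proof}

\section{Upper bound}\label{section_upper_bound}

Let $G$ be a unary NFA with $n$ states, and let $L$ be its language.
The first step is to choose the cycles that will be common to all blocks.

Let $G_1=G$.
As long as $G_j$ has a cycle, let $C_j$ be a shortest one, let $p_j$ be its length,
and let $G_{j+1}$ be obtained from $G_j$ by deleting the states of $C_j$.
These cycles are disjoint, and so $\sum_j p_j \leqslant n$.
Denote by $L_j$ the set of lengths of those accepting walks in $G_j$ that meet $C_j$.
Then $L_j+p_j\N=L_j \subseteq L$.

The last graph in this sequence is acyclic,
and hence every walk of length at least $n$ meets some cycle $C_j$.
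For the least such $j$, the walk lies in $G_j$.
Therefore, every element of $L$ that is at least $n$ belongs to some $L_j$.

\begin{definition}
A \emph{threshold} is a pair $(j,x)$,
where $x \in L_j$, and no smaller element of $L_j$ is congruent to $x$ modulo $p_j$.
\end{definition}

There are at most $n$ thresholds,
and $L$ is the union of their progressions $x+p_j\N$ and of some numbers less than $n$.
A threshold may be of the order $n^2$, so that one block for all of them is too expensive.
However, a large threshold is always obtained by repeating a few cycles many times,
and the product of the numbers of repetitions is small.
The exchange argument that shows this is known in integer programming,
see Gomory~\cite{Gomory} and Eisenbrand and Shmonin~\cite{EisenbrandShmonin}.
Splitting a walk into a short walk and attached cycles is also standard,
see, for instance, Kopczy\'nski and To~\cite{KopczynskiTo}.

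\begin{lemma}\label{decomposition_lemma}
For every threshold $(j,x)$,
there are an accepting walk $U$ in $G_j$ that meets $C_j$,
cycles $Z_1,\ldots,Z_k$ of $G_j$ met by $U$, with $k \geqslant 0$,
and integers $m_1,\ldots,m_k \geqslant 1$, such that
\begin{equation*}
	x=|U|+\sum_{i=1}^k m_i|Z_i|,
	\qquad
	\prod_{i=1}^k (m_i+1) \leqslant p_j,
	\qquad
	|U| \leqslant (k+2)n.
\end{equation*}
In particular, $k \leqslant \log_2 n$.
\end{lemma}
\begin{proof}
Consider all representations $x=|U|+\sum_Z m(Z)|Z|$,
where $U$ is an accepting walk in $G_j$ that meets $C_j$,
the sum is over all cycles $Z$ of $G_j$ met by $U$, and $m(Z) \in \N$.
Such a representation exists, with $m=0$,
and every number of this form is in $L_j$.
Choose a representation with $U$ as short as possible.
For this $U$, order the cycles in any way,
and choose the lexicographically least vector $m$.
Let $Z_1,\ldots,Z_k$ be the cycles with nonzero multiplicities $m_1,\ldots,m_k$.

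For an integer vector $f$ with $0 \leqslant f \leqslant m$ componentwise,
let $\|f\|=\sum_Z f(Z)|Z|$.
Suppose that two distinct such vectors satisfy $\|f\| \equiv \|f'\| \pmod{p_j}$,
where $\|f\| \geqslant \|f'\|$.
If the inequality is strict, then the vector $m-f+f'$
gives an element of $L_j$ that is less than $x$ and congruent to it,
which is impossible for a threshold.
If $\|f\|=\|f'\|$, then both $m-f+f'$ and $m+f-f'$ represent $x$,
and one of them lexicographically precedes $m$, which is again impossible.
Hence the $\prod_i (m_i+1)$ vectors $f$ give pairwise distinct residues modulo $p_j$.

To bound $|U|$, mark one position of $U$ that lies on $C_j$,
and one position that lies on each $Z_i$.
The marks divide $U$ into at most $k+2$ segments.
If a state occurs twice in one segment,
then a closest pair of equal states in that segment encloses a cycle.
Cut this cycle out of $U$, and increase its multiplicity by one.
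The new walk meets this cycle, and it still visits all marked states.
This is a representation of $x$ with a shorter walk, contrary to the choice of $U$.
So every segment is shorter than $n$.
\end{proof}

For each threshold, fix such a representation, and let
\begin{equation*}
	w_i=m_i|Z_i|, \qquad \rho_i=\frac{n}{|Z_i|} \geqslant 1.
\end{equation*}
The cycles are numbered so that $w_1 \geqslant \ldots \geqslant w_k$,
and it is assumed that $w_i=0$ for $i>k$.

There are several ways of putting a threshold into a block.
If the first $t$ cycles are generated by the star $\gen{B}$,
then the tail has to accommodate only the rest of the walk,
which is of length about $\max(n,w_{t+1})$.
In return, the block has to specify a state on each of these $t$ cycles.
It will be seen that about $\rho_i$ candidates are enough for the $i$-th state,
so that about $\rho_1 \cdots \rho_t$ blocks are required.
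The next lemma shows that one of the first three values of $t$
always makes the total cost small.

\begin{lemma}\label{balance_lemma}
For every threshold, there is a number $t \in \{0,1,2\}$, with $t \leqslant k$, such that
\begin{equation*}
	\rho_1 \cdots \rho_t \cdot \max(n,w_{t+1}) \leqslant n^{4/3}.
\end{equation*}
\end{lemma}
\begin{proof}
As $C_j$ is a shortest cycle of $G_j$, Lemma~\ref{decomposition_lemma} gives
$m_1 \cdots m_i \leqslant p_j \leqslant |Z_1|=n/\rho_1$ for $1 \leqslant i \leqslant k$.
Since $m_i=w_i\rho_i/n$, for $i=1,2,3$ these inequalities take the following form,
each of them valid whenever the cycles involved exist:
\begin{align}
	w_1 \cdot \rho_1^2 &\leqslant n^2, \label{eq_one} \\
	w_1 \cdot (\rho_1w_2) \cdot \rho_1\rho_2 &\leqslant n^3, \label{eq_two} \\
	w_1 \cdot (\rho_1w_2) \cdot (\rho_1\rho_2w_3) \cdot \rho_3 &\leqslant n^4. \label{eq_three}
\end{align}
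There are three cases.
\begin{itemize}
\item
If $w_1 \leqslant n^{4/3}$, then $t=0$ is as required.
\item
Let $w_1>n^{4/3}$ and $\rho_1w_2 \leqslant n^{4/3}$.
By~\eqref{eq_one}, $\rho_1 \leqslant n^{1/3}$, and so one can take $t=1$.
\item
Let $w_1>n^{4/3}$ and $\rho_1w_2>n^{4/3}$.
By~\eqref{eq_two}, $\rho_1\rho_2 \leqslant n^{1/3}$.
Either $w_3=0$, or~\eqref{eq_three} gives $\rho_1\rho_2w_3 \leqslant n^{4/3}$.
So one can take $t=2$.
\qedhere
\end{itemize}
\end{proof}

The candidate states are taken from a single list,
in which every long cycle of interest is represented early.
The list is obtained by random sampling,
as in the path algorithms of Ullman and Yannakakis~\cite{UllmanYannakakis}.
It begins with index $2$, because index $1$ will mean that no state is specified.

\begin{lemma}\label{list_lemma}
Let $\lambda=\ln(3n)+2$.
For every collection of at most $2n$ cycles,
there is a sequence of states $u_2,u_3,\ldots$,
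such that each cycle $Z$ in the collection
contains a state $u_h$ with $h \leqslant \lambda n/|Z|$.
\end{lemma}
\begin{proof}
Draw the states independently and uniformly.
The first $\lceil \frac{n}{|Z|}\ln(3n) \rceil$ of them
all miss $Z$ with probability at most $\frac{1}{3n}$.
Hence, with positive probability, this happens for none of the cycles.
The indices of these states are at most
$\frac{n}{|Z|}\ln(3n)+2 \leqslant \lambda n/|Z|$.
\end{proof}

It remains to define the blocks and to add up their sizes.

\begin{theorem}\label{upper_bound_theorem}
The language of every unary NFA with $n$ states
is defined by a regular expression of size $O(n^{4/3}(\log n)^5)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{list_lemma} to the cycles $Z_1$ and $Z_2$ of all thresholds,
whenever they exist.
Let $B_1=\emptyset$, and for $h \geqslant 2$,
let $B_h$ be the set of lengths of all cycles of $G$ that pass through $u_h$.
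Let $\ell=\log_2 n+2$ and $R=\lceil 3\ell\lambda^2n^{1/3} \rceil$.

For all positive integers $h,h'$ with $hh' \leqslant R$, define
\begin{align*}
	A_{h,h',j}&=\set{y \in \N}{y \leqslant \tfrac{Rn}{hh'},\ \
		y+\gen{B_h \cup B_{h'}}+p_j\N \subseteq L}, \\
	X_{h,h'}&=\gen{B_h \cup B_{h'}}+\bigcup_j (A_{h,h',j}+p_j\N).
\end{align*}
Then $X_{h,h'}$ is a block with tail $\lfloor \frac{Rn}{hh'} \rfloor \geqslant n$,
and it is a subset of $L$ by definition.

Let $(j,x)$ be any threshold.
It is to be shown that $x+p_j\N$ is contained in one of these blocks.
Let $t$ be given by Lemma~\ref{balance_lemma}.
For $1 \leqslant i \leqslant t$, choose an index $h_i \leqslant \lambda\rho_i$
with $u_{h_i}$ on $Z_i$,
and for $t<i \leqslant 2$, let $h_i=1$.
Then
\begin{equation*}
	h_1h_2 \leqslant \lambda^2\rho_1 \cdots \rho_t \leqslant \lambda^2n^{1/3} \leqslant R.
\end{equation*}
Insert into the walk $U$ one turn around each $Z_i$ with $i \leqslant t$,
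and $m_i$ turns around each $Z_i$ with $i>t$.
The resulting accepting walk meets $C_j$ and visits $u_{h_i}$ for all $i \leqslant t$.
Therefore, its length $y$ satisfies $y+\gen{B_{h_1} \cup B_{h_2}}+p_j\N \subseteq L$.
Furthermore,
\begin{equation*}
	y \leqslant \ell n+2n+\ell w_{t+1} \leqslant 3\ell\max(n,w_{t+1}),
\end{equation*}
and so $yh_1h_2 \leqslant 3\ell\lambda^2n^{4/3} \leqslant Rn$ by the choice of $t$.
Thus, $y \in A_{h_1,h_2,j}$.
Since $x-y=\sum_{i \leqslant t}(m_i-1)|Z_i|$ is in $\gen{B_{h_1} \cup B_{h_2}}$,
the progression $x+p_j\N$ is contained in $X_{h_1,h_2}$.

Consequently, $L$ is the union of all blocks $X_{h,h'}$ and of a set of numbers less than $n$.
By Lemma~\ref{block_lemma}, it has an expression of size at most
\begin{equation*}
	n+\sum_{hh' \leqslant R} \frac{5Rn}{hh'}
	\leqslant
	n+5Rn(1+\ln R)^2
	=
	O(n^{4/3}(\log n)^5).
	\qedhere
\end{equation*}
\end{proof}

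\section{Lower bound}\label{section_lower_bound}

The expressions constructed above contain many copies of the same cycles.
This section shows that some copying cannot be avoided,
even by expressions with arbitrarily nested stars.

\begin{theorem}\label{lower_bound_theorem}
For every sufficiently large $n$, there is a unary NFA with at most $n$ states,
for which every equivalent regular expression is of size $\Omega(n^{6/5}/(\log n)^{2/5})$.
\end{theorem}

The witness automaton has two groups of $K$ cycles each.
A computation spends some time in the $i$-th cycle of the first group,
and then moves to the $j$-th cycle of the second group.
All cycle lengths are divisible by the same number $g$,
and the residue of the length of the computation modulo $g$ identifies the pair $(i,j)$.
The automaton spends only one transition on each of the $K^2$ pairs,
whereas a regular expression will have to spend, on average,
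a constant fraction of the length of a cycle.

\begin{definition}
Let $K \geqslant 2$ be such that $K+1$ is prime.
Let $g=(K+1)^2$, and let
\begin{equation*}
	r_{i,j}=(K+1)i+\big(ij \bmod (K+1)\big), \qquad \text{for } 1 \leqslant i,j \leqslant K.
\end{equation*}
Let $P$ be the least positive integer for which the interval $(P,2P]$
contains $2K+2$ distinct primes $\pi_0,\ldots,\pi_K,\tau_0,\ldots,\tau_K$.
For $1 \leqslant i,j \leqslant K$, let $c_i=\pi_0\pi_i$ and $d_j=\tau_0\tau_j$.
The witness language is
\begin{equation*}
	W_K=\bigcup_{i,j} \big(r_{i,j}+g\gen{c_i,d_j}\big).
\end{equation*}
\end{definition}

Note that $0<r_{i,j}<g$, that $K<P$, that $P^2<c_i,d_j \leqslant 4P^2$,
and that each $c_i$ is coprime with each $d_j$.
The indices $i$ and $j$ will be called the \emph{row} and the \emph{column} of a pair $(i,j)$.

\begin{lemma}\label{nfa_lemma}
The language $W_K$ is recognized by an NFA with at most $8KgP^2$ states.
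\end{lemma}
\begin{proof}
For each $i$, take a cycle of length $gc_i$ with one initial state,
and for each $j$, take a cycle of length $gd_j$ with one accepting state.
For each pair $(i,j)$, take the state at distance $r_{i,j}-1$
from the initial state in the $i$-th cycle of the first group,
and add a transition from it to the accepting state in the $j$-th cycle of the second group.
Every accepting walk uses exactly one of the added transitions,
and the walks that use the transition for $(i,j)$
have the set of lengths $r_{i,j}+g\gen{c_i,d_j}$.
\end{proof}

The residues $r_{i,j}$ have been chosen for the following three properties.

\begin{lemma}\label{residues_lemma}
\begin{enumerate}
\item[(a)]
The numbers $r_{i,j}$ are pairwise distinct.
\item[(b)]
If $i \neq i'$ and $j \neq j'$,
then $r_{i,j}+r_{i',j'} \not\equiv r_{i,j'}+r_{i',j} \pmod{g}$.
\item[(c)]
If $y+x\N \subseteq W_K$, then $x$ is divisible by $g$.
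\end{enumerate}
\end{lemma}
\begin{proof}
The quotient of $r_{i,j}$ by $K+1$ is $i$,
and then the remainder determines $j$, because $i$ is invertible modulo $K+1$.
This proves~(a).
In~(b), the difference of the two sides is congruent to $(i-i')(j-j')$
modulo the prime $K+1$, and this product is nonzero modulo $K+1$.
For~(c), assume that $g$ does not divide $x$.
Then the multiples of $x$ form a nonzero subgroup of $\Z/g\Z$,
which must contain all multiples of $K+1$.
Hence some element of $y+x\N$ has a residue between $0$ and $K$ modulo $g$,
and $W_K$ has no such elements.
\end{proof}

A star in an expression for $W_K$ will thus produce,
after division by $g$, an arithmetic progression inside one of the sets $\gen{c_i,d_j}$.
The next two lemmas describe the possible differences of such progressions,
and show that one difference is not suitable for too many pairs.

\begin{definition}
A positive integer $e$ \emph{fits} a pair $(i,j)$
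if $e=\xi c_i+\eta d_j$ for some integers $\xi,\eta$ with $|\xi|,|\eta|<4e/P^2$.
\end{definition}

\begin{lemma}\label{progression_lemma}
Let $0 \leqslant y \leqslant P^4/24$ and $1 \leqslant e \leqslant P^4/24$.
If $y+e\N \subseteq \gen{c_i,d_j}$, then $e$ fits $(i,j)$.
\end{lemma}
\begin{proof}
Write $c=c_i$ and $d=d_j$, so that $y,e<cd/4$.
Let $T=\lfloor \frac{cd}{4e} \rfloor$.
Then $T \geqslant 1$, and hence $T \geqslant \frac{cd}{8e}$.
For $0 \leqslant t \leqslant T$, the number $y+te$ is less than $cd/2$, and therefore
\begin{equation*}
	y+te=a_tc+b_td, \qquad \text{with } 0 \leqslant a_t<d/2 \text{ and } 0 \leqslant b_t<c/2.
\end{equation*}
For $0<t<T$, it follows that
\begin{equation*}
	(a_{t+1}-2a_t+a_{t-1})c+(b_{t+1}-2b_t+b_{t-1})d=0.
\end{equation*}
The first bracket is divisible by $d$, and its absolute value is less than $d$.
So it is zero, and then so is the second bracket.
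Thus, $a_t=a_0+t\xi$ and $b_t=b_0+t\eta$ for some integers with $e=\xi c+\eta d$.
Finally, $T|\xi|=|a_T-a_0|<d/2$, which gives $|\xi|<4e/c<4e/P^2$,
and $\eta$ is estimated in the same way.
\end{proof}

Any two of the $2K$ numbers $c_i,d_j$ together have at least three prime factors,
any three of them have at least four, and all these factors exceed $P$.
This gives the following fact.
\begin{equation}\label{divisors_fact}
	\parbox{0.82\textwidth}{A positive integer less than $P^4$
	is divisible by at most two of the numbers $c_1,\ldots,c_K,d_1,\ldots,d_K$.
	If it is less than $P^3$, then it is divisible by at most one of them.}
\end{equation}

\begin{lemma}\label{few_pairs_lemma}
Let $1 \leqslant e \leqslant P^4/24$.
Then $e$ fits at most $16e/P^2$ pairs $(i,j)$ for which neither $c_i$ nor $d_j$ divides $e$.
\end{lemma}
\begin{proof}
Let $k=4e/P^2$.
For each such pair, $e=\xi c_i+\eta d_j$ with $0<|\xi|,|\eta|<k$.
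Since $\tau_0$ divides every $d_j$,
\begin{equation*}
	\xi c_i \equiv e \pmod{\tau_0}.
\end{equation*}
The numbers $c_i=\pi_0\pi_i$ are nonzero and pairwise distinct modulo $\tau_0$,
because the primes $\pi_i$ differ from each other by less than $P<\tau_0$.
If $\tau_0$ does not divide $e$,
then each of the at most $2k$ values of $\xi$ allows at most one $i$.
If $\tau_0$ divides $e$, then $\xi$ is a nonzero multiple of $\tau_0$,
which leaves at most $2k/\tau_0$ values of $\xi$, each with $K<\tau_0$ values of $i$.
In either case, there are at most $2k$ possibilities for $(\xi,i)$.

Once $\xi$ and $i$ are fixed, so is the number $e-\xi c_i=\eta d_j$.
It is nonzero, and its absolute value is less than $k \cdot 4P^2=16e<P^4$.
By~\eqref{divisors_fact}, there are at most two possibilities for $j$.
This makes at most $4k$ pairs in total.
\end{proof}

In order to apply these lemmas, small elements have to be found
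in the sets defined by subexpressions.

\begin{lemma}\label{small_element_lemma}
Let $\alpha$ be a unary regular expression, and let $r,m \in \Z$, where $m$ may be zero.
If $L(\alpha)$ has an element outside $r+m\Z$,
then it has such an element not exceeding $|\alpha|$.
\end{lemma}
\begin{proof}
Induction on the structure of $\alpha$, for all $r$ and $m$ at once.
The cases of the constants and of disjunction are immediate.

Let $\alpha=\beta^*$. If $0 \notin r+m\Z$, then $0$ is the desired element.
Otherwise $r+m\Z=m\Z$ is closed under addition.
Then $L(\beta) \not\subseteq m\Z$, and the induction hypothesis applies to $\beta$.

Let $\alpha=\beta\gamma$, and let $x$ and $y$ be the least elements of $L(\beta)$ and $L(\gamma)$.
The induction hypothesis with $r=-1$ and $m=0$ shows that
$x \leqslant |\beta|$ and $y \leqslant |\gamma|$.
If $x+y \notin r+m\Z$, the proof is complete.
Otherwise, $L(\beta) \not\subseteq x+m\Z$ or $L(\gamma) \not\subseteq y+m\Z$,
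and it is enough to replace one summand in $x+y$
with the element given by the induction hypothesis.
\end{proof}

\begin{lemma}\label{size_lemma}
Every regular expression that defines $W_K$ is of size at least $K^2gP^2/24$.
\end{lemma}
\begin{proof}
Suppose that $W_K=L(\alpha)$, where $s=|\alpha|<K^2gP^2/24$.
Then $s/g<P^4/24$.

The constant $\emptyset$ can be eliminated from $\alpha$,
and every starred subexpression that defines $\{0\}$ can be replaced with $\epsilon$,
without increasing the size.
In the rest of the proof, a \emph{star} is an occurrence of a starred subexpression
that is not inside another starred subexpression.
The sizes of all stars add up to at most $s$.
The expression is regarded as a tree of disjunctions and concatenations,
whose leaves are the stars and the occurrences of $a$ and $\epsilon$ outside the stars.

A \emph{selection} is a set of leaves, defined inductively.
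The only selection of a leaf consists of that leaf.
A selection of a disjunction is a selection of either operand.
A selection of a concatenation is the union of a selection of the first operand
and a selection of the second one.
Every leaf belongs to some selection of $\alpha$,
and two distinct leaves belong to a common selection
if and only if their lowest common ancestor is a concatenation.

Consider a selection of $\alpha$ that has $y$ leaves $a$,
and has stars defining the sets $S_1,\ldots,S_t$.
It \emph{generates} the set $y+S_1+\ldots+S_t$,
and $W_K$ is the union of the sets generated by all selections of $\alpha$.
In particular, $y \in W_K$.
By Lemma~\ref{residues_lemma}(a), there is a unique pair $(i,j)$,
called the \emph{type} of the selection, with
\begin{equation}\label{eq_type}
	y=r_{i,j}+gy', \qquad y' \in \gen{c_i,d_j}, \qquad y' \leqslant s/g<P^4/24.
\end{equation}
For each element $x$ of each $S_1,\ldots,S_t$,
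the progression $y+x\N$ is contained in $W_K$, and so $g$ divides $x$
by Lemma~\ref{residues_lemma}(c).
Hence, the whole generated set is contained in $r_{i,j}+g\gen{c_i,d_j}$.

A star is said to \emph{serve} a pair $(i,j)$
if it belongs to a selection of $\alpha$ of type $(i,j)$.
Every star serves at least one pair.
By Lemma~\ref{progression_lemma}, the following holds.
\begin{equation}\label{serve_fact}
	\parbox{0.82\textwidth}{If a star defines a set $S$,
	and $ge \in S$ with $0<ge \leqslant s$,
	then $e$ fits all pairs served by this star.}
\end{equation}

Call a star a \emph{row star}, of row $i$,
if its set is contained in $gc_i\N$ and all pairs it serves are in row $i$.
Call it a \emph{column star}, of column $j$,
if its set is contained in $gd_j\N$ and all pairs it serves are in column $j$.
All remaining stars are \emph{mixed}.
By Lemma~\ref{small_element_lemma} with $r=m=0$,
the set of a star of size $\sigma$ has a positive element not exceeding $\sigma$.
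Therefore, each row star and each column star is of size greater than $gP^2$,
and no star is of both kinds, because $gc_id_j>s$.

It will be shown that the mixed stars serve few pairs,
that each of the remaining pairs needs both a row star and a column star,
and that such combinations are also few.

\begin{claim}\label{mixed_claim}
A mixed star of size $\sigma$ serves at most $24\sigma/(gP^2)$ pairs.
\end{claim}
Let $S$ be the set defined by this star, and let $\kappa=4\sigma/(gP^2)$,
so that the desired bound is $6\kappa$.
Choose $ge \in S$ with $0<ge \leqslant \sigma$.
As $e$ fits some pair, $\kappa \geqslant 4e/P^2>1$.
By~\eqref{serve_fact} and Lemma~\ref{few_pairs_lemma},
the star serves at most $4\kappa$ pairs $(i,j)$ for which neither $c_i$ nor $d_j$ divides $e$.
If $\kappa \geqslant P$, then, by~\eqref{divisors_fact},
there are at most $2K \leqslant 2\kappa$ other pairs, and the bound follows.
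It also follows if $e$ is divisible by none of the numbers $c_i,d_j$.

So let $\kappa<P$, which implies $\sigma/g<P^3$, and let $e$ be divisible by some $c_i$.
The case of divisibility by some $d_j$ is symmetric.
If the star serves a pair $(i',j)$,
then $e=\xi c_{i'}+\eta d_j$ with $|\eta|<\kappa<\pi_0$.
The prime $\pi_0$ divides both $e$ and $c_{i'}$, but not $d_j$, and therefore $\eta=0$.
Then $c_{i'}$ divides $e$, and $i'=i$ by~\eqref{divisors_fact}.
Thus all pairs served by the star are in row $i$.

Since the star is mixed, $S$ is not contained in $gc_i\Z$.
By Lemma~\ref{small_element_lemma}, there is an element $ge' \in S$ with $ge' \leqslant \sigma$,
for which $c_i$ does not divide $e'$.
Then~\eqref{serve_fact} and Lemma~\ref{few_pairs_lemma}, applied to $e'$,
show that the star serves at most $4\kappa$ pairs $(i,j)$ with $d_j$ not dividing $e'$.
By~\eqref{divisors_fact}, at most one $d_j$ divides $e'$.
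Altogether, there are at most $4\kappa+1 \leqslant 6\kappa$ pairs, and the claim is proved.

\begin{claim}\label{both_claim}
If a pair $(i,j)$ is served by no mixed star,
then some selection of $\alpha$ contains a row star of row $i$ and a column star of column $j$.
\end{claim}
Let $z=(d_j-1)c_i+(c_i-1)d_j$,
and take a selection that generates a set containing $r_{i,j}+gz$.
Its type is $(i,j)$, and so each of its stars
is a row star of row $i$ or a column star of column $j$.
Suppose that it has no column stars.
Then the number $y'$ in~\eqref{eq_type} is congruent to $z$ modulo $c_i$.
Write $y'=\xi c_i+\eta d_j$ with $\xi,\eta \geqslant 0$.
The congruence gives $\eta \equiv -1 \pmod{c_i}$,
and hence $y' \geqslant (c_i-1)d_j \geqslant P^4$, which contradicts~\eqref{eq_type}.
So the selection has a column star, and, symmetrically, it has a row star.

The last claim adapts a known argument
on monotone formulas for graphs without cycles of length four, see Jukna~\cite{Jukna}.
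Here all pairs $(i,j)$ are present,
and Lemma~\ref{residues_lemma}(b) takes the place of the absence of such cycles.

\begin{claim}\label{rectangle_claim}
The number of pairs served by no mixed star
is at most the total number of row stars and column stars.
\end{claim}
Call two distinct stars \emph{linked} if they belong to a common selection,
that is, if their lowest common ancestor is a concatenation.
Row stars of different rows are never linked, because a selection has only one type.
The same is true for column stars of different columns.

Let $(i,j)$ be served by no mixed star.
By Claim~\ref{both_claim}, some row star $u$ of row $i$
is linked to a column star $v$ of column $j$.
Suppose that $v$ is also linked to a row star $u'$ of a row $i' \neq i$,
and that $u$ is also linked to a column star $v'$ of a column $j' \neq j$.
The lowest common ancestor of $u$ and $v$ is a concatenation.
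Let $\beta$ be its operand containing $u$, and let $\gamma$ be its operand containing $v$.
If $u'$ were in $\gamma$, it would be linked to $u$.
If $u'$ were outside both operands,
it would have the same lowest common ancestor with $u$ as with $v$,
and again would be linked to $u$.
Therefore, $u'$ is in $\beta$. Similarly, $v'$ is in $\gamma$.

Take a selection of $\beta$ that contains $u$, and another one that contains $u'$,
and let them have $x$ and $x'$ leaves $a$, respectively.
Take selections of $\gamma$ that contain $v$ and $v'$, with $z$ and $z'$ leaves $a$.
The four combinations can be completed to selections of $\alpha$
by one and the same set of leaves outside $\beta$ and $\gamma$.
Let $w$ of these leaves be $a$.
The type of each of the four selections is determined by its row star and its column star.
Hence, modulo $g$,
\begin{align*}
	w+x+z &\equiv r_{i,j}, & w+x+z' &\equiv r_{i,j'}, \\
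	w+x'+z &\equiv r_{i',j}, & w+x'+z' &\equiv r_{i',j'}.
\end{align*}
This contradicts Lemma~\ref{residues_lemma}(b).

Consequently, either all row stars linked to $v$ are of row $i$,
or all column stars linked to $u$ are of column $j$.
Assign the pair $(i,j)$ to $v$ in the former case, and to $u$ otherwise.
A pair can be recovered from the star to which it is assigned,
so this assignment is injective, and the claim is proved.

Now let $s_1$ be the total size of all mixed stars,
and let $s_2$ be the total size of all row stars and column stars.
There are at most $s_2/(gP^2)$ stars of the latter two kinds.
Counting all pairs by Claims~\ref{mixed_claim} and~\ref{rectangle_claim} gives
\begin{equation*}
	K^2 \leqslant \frac{24s_1}{gP^2}+\frac{s_2}{gP^2} \leqslant \frac{24s}{gP^2}<K^2.
\end{equation*}
This contradiction proves the lemma.
\end{proof}

For the languages $W_K$, this estimate is exact up to a constant factor,
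since their definition directly gives an expression of size at most $K^2(g+8gP^2)$.
What is left is to express the estimate through the number of states.

\begin{proof}[Proof of Theorem~\ref{lower_bound_theorem}]
By the prime number theorem, $P=\Theta(K\log K)$.
Hence the automaton in Lemma~\ref{nfa_lemma} has $O(K^5(\log K)^2)$ states.
Let $\delta>0$ be a sufficiently small constant.
For every large $n$, there is a prime $K+1$
between $\delta(n/(\log n)^2)^{1/5}$ and twice that number,
and then the automaton for $W_K$ has at most $n$ states.
By Lemma~\ref{size_lemma}, every expression for this language is of size at least
\begin{equation*}
	\frac{K^2gP^2}{24}
	=
	\Theta\big(K^6(\log K)^2\big)
	=
	\Theta\bigg(\frac{n^{6/5}}{(\log n)^{2/5}}\bigg).
	\qedhere
\end{equation*}
\end{proof}

\section{Conclusion}

In the worst case, the size of a regular expression
for an $n$-state unary NFA
is between $\Omega(n^{6/5}/(\log n)^{2/5})$ and $O(n^{4/3}(\log n)^5)$.
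So unary NFA can be more succinct than regular expressions by a power of $n$,
and yet the quadratic tail of the Chrobak normal form
overestimates the cost of the conversion by another power of $n$.
The lower bound already holds for automata in which all cycles are disjoint
and every computation visits at most two of them,
while the upper bound is achieved without nested stars.
Where the true exponent lies in the interval from $\frac{6}{5}$ to $\frac{4}{3}$ remains open.

\end{document}
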